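\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Quasihomogeneous smooth affine connections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $C^\infty$ affine connections on surfaces, with arbitrary torsion, that are locally homogeneous on a dense open set but not everywhere. Such a connection is necessarily real-analytic, and we list its germs. If the surface is compact, the torsion must vanish, the surface is a torus or a Klein bottle, and we give the moduli. It follows that a connection on a compact surface whose automorphism group has a dense orbit is locally homogeneous. We show that this fails in every higher dimension.
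\end{abstract}

\maketitle

\section{Introduction}

An affine connection is \emph{locally homogeneous} at a point if its germs of Killing fields span the tangent space there. We call it \emph{quasihomogeneous} if the open set $\Omega$ of such points is dense and is not the whole manifold. The subject of this article is the classification of quasihomogeneous connections on surfaces. Theorem~\ref{local} treats their germs and Theorem~\ref{global} the compact surfaces. Theorem~\ref{dense} concerns the question of Gromov from which the problem arose.

Locally homogeneous connections on surfaces were described by Opozda~\cite{Op} and, with torsion, by Arias-Marco and Kowalski~\cite{AK}; for compact surfaces see~\cite{Du,GS}. Dumitrescu and Guillot~\cite{DG} discovered that quasihomogeneous connections exist on compact surfaces. They classified them under three hypotheses: the connection is real-analytic, it is torsion-free and, in the global statement, the surface is oriented. We remove all three. For an analytic connection, $\Omega$ is dense as soon as it is nonempty, so our setting contains theirs. For a smooth one density must be assumed, since one can always perturb a flat connection on a disc.

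The smooth setting is that of Gromov's open-dense orbit theorem~\cite[3.3.A]{Gr}: if the automorphism group of a smooth connection has a dense orbit, then $\Omega$ is dense. Whether $\Omega$ can then be a proper subset is asked in~\cite[7.3.C]{DAG} and~\cite[Question~1.2]{Fr}. A conjecture of Fisher~\cite{Fi}, in the form recalled in~\cite[\S1]{DG}, predicts that it cannot for $G$-structures on compact manifolds, torsion-free connections among them. Frances~\cite{Fr} proved this for closed Lorentz $3$-manifolds. The passage from analytic to smooth structures is a known difficulty in these problems; see~\cite[Question~1]{DM} and~\cite[\S1.2]{Fr}.

For $\iota\in\{0,1\}$ and $n\in\R$, consider on $\{x>0\}\subset\R^2$ the dual frames
$$E=x\partial_x+\iota y\partial_y,\quad Y=x^{\iota-n}\partial_y,\qquad \mu=dx/x,\quad \eta=x^n\,d(y/x^{\iota}).$$
They are invariant under the Lie algebra
$$\g_\iota(n)=\langle\, x\partial_x+(\iota-n)y\partial_y,\ x^\iota\partial_y\,\rangle .$$
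With $\nabla^0$ the standard flat connection and $(a,b,c,e)\in\R^4$, put
\begin{equation}\label{model}
\nabla_uv=\nabla^0_uv+a\,\eta(u)v+b\,\eta(v)u+\eta(u)\eta(v)\,(cY+eE).
\end{equation}
In the cases listed below the Christoffel symbols are polynomials, so $\nabla$ is defined on all of $\R^2$.

\begin{theorem}\label{local}
Let $\nabla$ be a $C^\infty$ affine connection, with arbitrary torsion, on a connected surface. Suppose that it is locally homogeneous on a dense open set. Then its exponential charts form a real-analytic atlas, in which $\nabla$ is real-analytic. At a point where it is not locally homogeneous, $\nabla$ is isomorphic to one of the following germs of~\eqref{model}, where $(a,b,c,e)\neq0$, and $a=b=c=0$ if $n\notin\Z$.
\begin{description}
\item[Type $\mathrm{I}(n)$] $\iota=0$, $n\in\frac12\Z$, $n\geq\frac12$, at $(0,0)$. For $n=1$ the parameters $(a,a,-3a,a^2)$ are excluded.
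\item[Type $\mathrm{II}(n)$] $\iota=1$, $n\in\frac12\Z$, $n\geq\frac52$, at $(0,0)$ (Type $\mathrm{II}^0$) or at $(0,1)$ (Type $\mathrm{II}^1$).
\item[Type $\mathrm{III}$] $\iota=1$, $n=2$, $c=0$, at $(0,0)$.
\end{description}
All these germs are quasihomogeneous. The Killing algebra is $\g_\iota(n)$ in Types $\mathrm{I}$ and $\mathrm{II}$, and $\mathfrak{sl}(2,\R)$ acting linearly in Type $\mathrm{III}$. Two germs are isomorphic if and only if they have the same type and the same $n$, and differ by a diagonal linear map fixing the base point.
\end{theorem}

\begin{remark}
The torsion vanishes exactly when $a=b$. These are the normal forms of~\cite{DG}, whose parameters are $(\gamma,\phi,\epsilon)=(-a,-a-b-c,-ne)$. The other germs cannot be obtained by applying that classification to the symmetric part of the connection: for $a=-b\neq0$ and $c=e=0$, the symmetric part is flat.
\end{remark}

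\begin{theorem}\label{global}
\begin{enumerate}
\item For integers $n_2\geq n_1\geq2$, let $\nabla_{n_1,n_2}$ be the real-analytic torsion-free quasihomogeneous connection on $\R^2$ introduced in~\cite{DG} (see Section~\ref{sec:models}). Its automorphism group is $\R\times\mathcal W$, where $\mathcal W$ is an infinite dihedral group. Let $r_j$, $j\in\Z$, be the reflections of $\mathcal W$, in the order of their mirrors.
\item Let $\nabla$ be a quasihomogeneous $C^\infty$ connection, with arbitrary torsion, on a compact connected surface $S$, orientable or not. Then $(S,\nabla)$ is a quotient of exactly one of the $(\R^2,\nabla_{n_1,n_2})$. In particular, $\nabla$ is real-analytic and torsion-free.
\item The compact quotients are the tori given by the groups
$$\langle(\tau,1),\ (\vartheta\tau,(r_1r_0)^k)\rangle,\qquad \tau>0,\quad k\geq1,\quad \vartheta\in\R/\Z,$$
and the Klein bottles given by the groups
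$$\langle(\tau/2,r_j),\ (\tau/2,r_{j+k})\rangle,\qquad \tau>0,\quad k\geq1,\quad j\in\{0,1\}.$$
The only isomorphisms between them are $\vartheta\leftrightarrow-\vartheta$ and, for odd $k$, $j=0\leftrightarrow j=1$.
\end{enumerate}
\end{theorem}

\begin{example}
On $N=\{y<0,\ -x^2y<1\}$, consider the torsion-free connection
$$\nabla_{\partial_x}\partial_x=0,\qquad \nabla_{\partial_x}\partial_y=-\tfrac32x^2\partial_x,\qquad \nabla_{\partial_y}\partial_y=\tfrac32x^5\partial_x+\tfrac32x^2\partial_y .$$
It is preserved by $(x,y)\mapsto(-2x,y/4)$, and the quotient is a M\"obius band with core $\{x=0\}$. Glue two such bands along the complements of their cores by $(x,y)\mapsto(x,-y-x^{-2})$. The result is a Klein bottle covered by $\nabla_{2,2}$, whose curvature vanishes exactly on the two cores.
\end{example}

\begin{theorem}\label{dense}
\begin{enumerate}
\item A $C^\infty$ connection on a compact surface whose automorphism group has a dense orbit is locally homogeneous everywhere.
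\item For every $m\geq3$, there is a real-analytic torsion-free connection on $S^1\times S^{m-1}$ which is not locally homogeneous, and whose automorphism group has an open and dense orbit.
\end{enumerate}
\end{theorem}

Thus, for connections, the conjecture above is true in dimension two and false in every higher dimension. Our examples preserve no volume, and we do not settle the unimodular or pseudo-Riemannian versions of Gromov's question.

Section~\ref{sec:killing} collects facts on Killing fields, and Section~\ref{sec:inv} studies the connections~\eqref{model}. Theorem~\ref{local} is proved in Section~\ref{sec:local}. As in~\cite{DG}, we linearize the isotropy and distinguish cases according to its type. The new point is to do this on one side of a boundary point of the set where Killing fields can be continued, and to deduce that no such point exists. Section~\ref{sec:models} describes the global models; the markings and the gluing by reflections used there come from~\cite{DG}. In Section~\ref{sec:compact}, an application of Stokes' theorem replaces their study of developing maps and also forces the torsion to vanish. Section~\ref{sec:dense} proves Theorem~\ref{dense} and shows that the analyticity statement fails in class $C^r$ and in dimension three. The proofs do not rely on the results of~\cite{DG}.

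\section{Connections and their symmetries}\label{sec:killing}

Let $\nabla$ be a smooth connection on a connected surface $S$. Its torsion and curvature can be written
$$T(u,v)=\omega(u)v-\omega(v)u,\qquad R(u,v)w=\rho(v,w)u-\rho(u,w)v,$$
with $\omega$ a one-form and $\rho$ the Ricci tensor. We say that $\nabla$ is \emph{flat} where $\omega$ and $\rho$ both vanish.

\subsection{Killing fields}
The frame bundle $\widehat S$ has a parallelism $H_1,\dots,H_6$, formed by two standard horizontal fields and four fundamental vertical ones. The lifts of the Killing fields are the fields that commute with all the $H_i$.

Let $\mathcal F$ be the space of functions on $\widehat S$ spanned by the components of $\omega$, $\rho$ and all their covariant derivatives. It is stable under the $H_i$, and the structure functions $c_{ij}^k$ of the parallelism lie in $\mathcal F+\R$. For a frame $u$ at $q$, let $\mathfrak k_u\subset T_u\widehat S$ be the common kernel of the $df$, $f\in\mathcal F$. Let $d(q)$ be its dimension and $s(q)$ the dimension of its vertical part. The next lemma goes back to Nomizu~\cite{No}; see also~\cite{Gr} and~\cite[\S2]{Fr}.

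\begin{lemma}\label{nomizu}
\begin{enumerate}
\item The functions $d$ and $s$ are upper semicontinuous, and are determined at $q$ by the values of $\mathcal F$ at a frame over $q$. We have $d\leq s+2$, with equality on $\Omega$.
\item The Killing fields are the parallel sections of a linear connection on a bundle of rank six over $S$. On an open set where $d$ is constant, they form a local system of rank $d$.
\item If $\nabla$ is analytic, then $d$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $H_i\mathcal F\subset\mathcal F$ and from the fact that lifted Killing fields annihilate $\mathcal F$.

For (2), define a connection on $T\widehat S$ by $\mathcal D_{H_i}Z=[H_i,Z]$. It descends to $T\widehat S/\mathrm{GL}(2,\R)$. Where $d$ is constant, $\mathfrak k$ is a subbundle. It is $\mathcal D$-invariant, because $[H_i,Z]f=H_i(Zf)-Z(H_if)$. The curvature of $\mathcal D$ sends $Z$ to $-\sum_k Z(c_{ij}^k)H_k$, so it vanishes on $\mathfrak k$.

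For (3), if $Z$ is parallel along an orbit of $H_i$, then $H_i^j(Zf)=Z(H_i^jf)$ along it for all $j$. By analyticity, parallel transport preserves $\mathfrak k$.
\end{proof}

\subsection{Linearization on one side}
Let $\Delta$ be an open round disc, relatively compact in a chart, and let $\g$ be the algebra of Killing fields on $\Delta$. By radial parallel transport, each element of $\g$ extends to a smooth vector field near $\overline\Delta$, and it is determined by its $1$-jet at any $p\in\overline\Delta$. So the \emph{isotropy} $\g_p=\{Z\in\g: Z(p)=0\}$ embeds in $\mathfrak{gl}(T_pS)$. It annihilates $\omega_p$ and $\rho_p$, and preserves the subspace $\g(p)$ of values at $p$.

A \emph{cap} at a point $(0,y_0)$ of a chart is a set $\{K(y-y_0)^2<x<\varepsilon\}$, with $K,\varepsilon>0$. If $p=(0,y_0)\in\partial\Delta$, with $\partial_y$ tangent to $\partial\Delta$ and $\partial_x$ pointing inwards, then $\Delta$ contains a cap at $p$. Caps are star-shaped with respect to $p$, and Killing fields restrict to Jacobi fields along geodesics. Therefore, \emph{in exponential coordinates at $p$, every element of $\g_p$ is linear on any cap at $p$ contained in $\Delta$}. If $p\in\Delta$, it is linear on a neighborhood of $p$.

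\section{Invariant connections on a half-plane}\label{sec:inv}

We have $[E,Y]=-nY$ and $d\eta=n\mu\wedge\eta$. The $\g_\iota(n)$-invariant tensors on a connected open subset of $\{x>0\}$ are those with constant components in the frame $(E,Y)$. Put $\theta=x\,dy-y\,dx$. Then $\eta=x^ndy$ if $\iota=0$, and $\eta=x^{n-2}\theta$ if $\iota=1$.

\begin{lemma}\label{poly}
Let $\nabla$ be smooth near $(0,y_0)$ and invariant under $\g_\iota(n)$ on a cap at this point. Then its Christoffel symbols are polynomials on the cap. If $\nabla$ is not flat there, it has the form~\eqref{model}, with $a=b=c=0$ if $n\notin\Z$, and one of the following holds:
\begin{enumerate}
\item $\iota=0$, $n\in\frac12\Z$ and $n>0$;
\item $\iota=1$, $n\in\frac12\Z$ and $n\geq2$, with $c=0$ if $n=2$;
\item $\iota=n=0$, and the Killing algebra has dimension greater than two.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields of $\g_\iota(n)$ are affine, so $\Gamma=\nabla-\nabla^0$ is an invariant tensor. Each Christoffel symbol is thus a polynomial in $y-y_0$ whose coefficients are finite sums of real powers of $x$. These coefficients are smooth up to $x=0$, being multiples of $y$-derivatives along $y=y_0$. Hence they are polynomials.

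The tensors $\omega$ and $\rho$ are invariant and polynomial. Suppose that $n<0$, or that $n=0$ and $\iota=1$. Then no nonzero combination of $\mu$ and $\eta$, or of their products, is polynomial: look at the powers of $x$ if $\iota=0$, and at the degrees of homogeneity if $\iota=1$. So $\nabla$ is flat.

Write $\Gamma=\Gamma_{-1}+\Gamma_0+\Gamma_1+\Gamma_2$, where $\Gamma_k$ collects the monomials in which the number of factors $\eta$ minus the number of factors $Y$ is $k$. The connections~\eqref{model} are those with $\Gamma_{-1}=\Gamma_0=0$.

If $\iota=0$, the symbols of the four terms are multiples of $x^{-n-2}$, $x^{-1}$, $x^n$ and $x^{2n+1}$, in different components. This gives (1) for $n>0$. For $n=0$, the field $f(y)\partial_x$ is Killing whenever $f''-cf'+ef=0$, which gives (3).

If $\iota=1$ and $n>0$, the symbols of $\Gamma_k$ are homogeneous of degree $nk-1$. So each $\Gamma_k$ is polynomial, and $\Gamma_{-1}=\Gamma_0=0$. The component of $\Gamma$ on $dx\otimes dx\otimes\partial_y$ is $cx^{n-3}y^2+ex^{2n-4}y^3$. When $c=0$, the monomials $-ax^{n-2}y$ and $-bx^{n-2}y$ are components of $\Gamma_1$. This gives (2).
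\end{proof}

\subsection{Killing algebras}
Put $m=a+b+c$. The connection~\eqref{model} is given by
\begin{equation}\label{frame}
\nabla_EE=E,\quad \nabla_EY=bE+(\iota-n)Y,\quad \nabla_YE=aE+\iota Y,\quad \nabla_YY=eE+mY.
\end{equation}
From this we compute $\omega=(a-b)\eta$ and
\begin{equation}\label{ricci}
\rho=(na+\iota b)\,\eta\otimes\mu-(nm-\iota b)\,\mu\otimes\eta+\big((2n+1-\iota)e+b(b+c)\big)\,\eta\otimes\eta .
\end{equation}

\begin{proposition}\label{algebras}
The germs listed in Theorem~\ref{local} have the Killing algebras stated there, and are therefore quasihomogeneous. The connections excluded from Type $\mathrm{I}(1)$ are locally homogeneous.
\end{proposition}

\begin{proof}
An excluded connection is the Levi-Civita connection of $2\,dx\,dy+ax^2dy^2$, which has constant curvature. Type III is invariant under $\mathrm{SL}(2,\R)$, since $\theta$ and $E$ are. By Lemma~\ref{nomizu}, it remains to determine the isotropy at a point of $\{x>0\}$. Let $J\neq0$ belong to it.

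Suppose first that all Killing fields preserve $\eta$. This holds if $a\neq b$, and also if $a=b=c=0$, by~\eqref{ricci}. Then $J$ annihilates $\eta$ and $d\eta$, so it sends $\mu$ to a nonzero multiple of $\eta$. It also annihilates
$$\nabla\eta=(n-\iota)\,\mu\otimes\eta-\iota\,\eta\otimes\mu-m\,\eta\otimes\eta,$$
whence $n=2\iota$. So we are in Type III, and $J$ is unique up to a factor.

There remains the case $a=b$, $(a,m)\neq(0,0)$. The skew part of $\rho$ is a multiple of $\mu\wedge\eta$, and the determinant of its symmetric part is a multiple of $(\mu\wedge\eta)^2$. By~\eqref{ricci}, they do not both vanish. So Killing fields preserve $\mu\wedge\eta$, and also the form $\nu$ defined by $\nabla(\mu\wedge\eta)=-\nu\otimes(\mu\wedge\eta)$, namely
$$\nu=(1+\iota-n)\mu+(a+m)\eta .$$

Let $n=1+\iota$. If $a+m\neq0$, we are back in the first case. If $a+m=0$, the type is $\mathrm{I}(1)$, because $m=2a$ in Type III. Then $\rho$ is a Lorentz metric and $J$ is a boost, which annihilates no nonzero tensor of odd degree. Hence $0=(\nabla_E\rho)(Y,Y)=6(e-a^2)$, and this is the excluded case.

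Let $n\neq1+\iota$, so that $\nu(E)\neq0$. Then $J$ is nilpotent, and the symmetric $2$-tensors that it annihilates are the multiples of $\nu^2$. Since $\rho(E,E)=0$, the symmetric part of $\rho$ vanishes, so $nm=(n+2\iota)a$. Since $(\nabla_E\nu)(E)=-\nu(E)$, the symmetric part of $\nabla\nu$ is $-\nu^2/\nu(E)$. Evaluating on $(E,Y)$ gives
$$2a\,\nu(E)+(2\iota-n-2)\,\nu(Y)=0,$$
which reduces to $a(2n+1-2\iota)=0$. So $a=m=0$, a contradiction.
\end{proof}

\subsection{Local isometries}\label{sec:isom}
We prove the last assertion of Theorem~\ref{local}. Let $\varphi$ be an isomorphism between two germs of the list. The Killing algebra and the isotropy determine the type. In Type III the coordinates are exponential, so $\varphi$ is linear, and it is diagonal modulo $\mathrm{SL}(2,\R)$.

In Types I and II, the Killing algebra has the basis
\begin{equation}\label{AB}
A=\tfrac1n\big(x\partial_x+(\iota-n)y\partial_y\big),\qquad B=x^\iota\partial_y,\qquad [A,B]=B .
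\end{equation}
The closed form $\beta=n\mu$ is intrinsic, since $[Z,B]=\beta(Z)B$ for every Killing field $Z$. Its residue $n$ along $\{x=0\}$ is thus an invariant.

The map $(x,y)\mapsto(-x,y)$ preserves each family of the list, so we may assume that $\varphi$ preserves the side $\{x>0\}$. The invariant one-forms that stay bounded as $x\to0$ are the multiples of $\eta$. Hence $\varphi^*\eta=\lambda\eta$, and by~\eqref{frame} the parameters are related by
\begin{equation}\label{scale}
(a,b,c,e)\mapsto(\lambda a,\lambda b,\lambda c,\lambda^2e).
\end{equation}
In Types I and $\mathrm{II}^0$, this change is realized by $(x,y)\mapsto(x,\lambda y)$. In Type $\mathrm{II}^1$ we have $\eta\sim-x^{n-2}dx$ at the base point, so $\lambda>0$. The change is then realized by $(x,y)\mapsto(\lambda^{1/(n-1)}x,y)$.

\section{Quasihomogeneous connections, the local classification}\label{sec:local}

Let $\nabla$ be smooth and not identically flat, with $\Omega$ dense. Let $s_0$ be the minimum of $s$. We have $d\geq s_0+2$ on $\Omega$, hence everywhere by semicontinuity. So
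$$V=\{q\in S: d(q)=s_0+2\}$$
is open, and it contains the points where $s=s_0$. The connection is flat on no open subset of $V$. Otherwise $s_0=4$, so homotheties would preserve $\omega_q$ and $\rho_q$ at every point, and $\nabla$ would be flat everywhere.

\begin{proposition}\label{oneside}
Let $\Delta\subset V$ be a disc with Killing algebra $\g$, and let $p\in\overline\Delta$.
\begin{enumerate}
\item If $p\in\partial\Delta$ and $\g(p)$ is tangent to $\partial\Delta$, there is a smooth chart around $p$ in which $\nabla$ is polynomial on an open subset of $\Delta$ having $p$ in its closure.
\item If $p\in\Delta$ and $\g(p)\neq T_pS$, the germ of $\nabla$ at $p$ is in the list of Theorem~\ref{local}.
\end{enumerate}
\end{proposition}

We prove both parts together. Note that $\g$ is transitive on a dense subset of $\Delta$. We start in exponential coordinates at $p$, and write $\Gamma$ for the vector of Christoffel symbols.

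\subsection{Isotropy with an open orbit}
Suppose that the linear algebra $\g_p$ has an open orbit. This is automatic if $\g(p)=0$.

Take a small sector at $p$ contained in $\Delta$, whose directions lie in a compact part of an open orbit. On it, the radial field is a combination of elements of $\g_p$ with bounded coefficients that are homogeneous of degree zero. By invariance, along each ray we have $r\,d\Gamma/dr=M\Gamma$, where the matrix $M$ is constant on the ray and bounded on the sector. A solution that is smooth at $r=0$ is a polynomial in $r$ of degree at most $\|M\|$. So the Taylor series of $\Gamma$ at $p$ is a polynomial, equal to $\Gamma$ on the sector. This proves (1).

If $p\in\Delta$, the union of the open orbits is dense, so $\Gamma$ is polynomial near $p$. As $\Gamma\neq0$, the algebra $\g_p$ contains no homothety, and it embeds in $\mathfrak{gl}(2,\R)/\R$. It is therefore either $\mathfrak{sl}(2,\R)$ or two-dimensional and nonabelian. Having an open orbit, it contains some $\g_1(n)$ after a linear change of coordinates. By Lemma~\ref{poly}, the germ is of Type $\mathrm{II}^0$ or III.

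\subsection{One-dimensional orbits}
Suppose now that $\g_p$ has no open orbit. Then $\g(p)$ is a line. Choose the exponential coordinates so that $\g(p)=\R\partial_y$ and $\Delta$ contains a cap at $p$. Write $\g=\g_p\oplus\R W$. We have $0\neq\g_p\subset\langle x\partial_x,y\partial_y,x\partial_y\rangle$.

We will use the following observation twice.

\smallskip
$(*)$ \emph{Let $O$ be a connected open subset of the cap on which $\omega=f_1(x)dx$ and $\rho=f_2(x)dx^2$. If $Wx$ is nonzero on a dense subset of $O$ and vanishes at a point of $\overline O$, then $\nabla$ is flat on $O$.}
\smallskip

Indeed, invariance under $W$ gives $d\big(f_k\cdot(Wx)^k\big)=0$, and this constant must be zero since $f_k$ is bounded.

No field $x\partial_x+y\partial_y+\lambda x\partial_y$ lies in $\g_p$. Its backward flow keeps a small sector $\{|y|<x\}$ inside the cap, and has differential tending to zero. So it would force $\omega=\rho=0$ on that sector.

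Consequently, if $\dim\g_p\geq2$, the absence of open orbits gives $\g_p=\langle x\partial_y,y\partial_y\rangle$. The covariant tensors invariant under this algebra are of the form $f(x)dx^k$, and $(*)$ gives a contradiction. So $\dim\g=2$ and $\g_p=\R Z$, where $Z$ is either diagonalizable with distinct eigenvalues, or nilpotent.

\subsubsection{Semisimple stabilizer}
We may take $Z=\lambda_1x\partial_x+\lambda_2y\partial_y$ and $W(p)=\partial_y$. Evaluation at $p$ shows that $[W,Z]=\lambda_2W+\lambda Z$ for some $\lambda$. If $\lambda_2\neq0$, adding a multiple of $Z$ to $W$ makes $\lambda=0$. If $\lambda_2=0$, the function $\xi=Wx$ satisfies $\xi-x\xi_x=\lambda x$ along $y=0$. Differentiating at $x=0$ gives $\lambda=0$ again.

Use the chart that assigns coordinates $(x,y)$ to the image of $(x,0)$ under the time $y$ flow of $W$. On a cap we have $W=\partial_y$, and the bracket relation gives $Z=\lambda_1x\partial_x+\lambda_2y\partial_y$. Transitivity requires $\lambda_1\neq0$. So $\g=\g_0(n)$, with $n=-\lambda_2/\lambda_1$.

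\subsubsection{Unipotent stabilizer}
Let $Z=x\partial_y$. The bracket $[W,Z]$ vanishes at $p$, so $[W,Z]=\lambda Z$. On the cap this means that
\begin{equation}\label{W}
W=\xi(x)\,\partial_x+\Big(\big(\tfrac{\xi(x)}x-\lambda\big)y+g(x)\Big)\partial_y ,
\end{equation}
with $\xi$ and $g$ smooth up to $x=0$, $\xi(0)=0$ and $g(0)\neq0$. The function $\xi$ is nonzero on a dense subset of $(0,\varepsilon)$. We must show that $\xi'(0)\neq0$.

Let $I$ be a component of $\{\xi\neq0\}$ in $(0,\varepsilon)$. Its left endpoint is a zero of $\xi$. Consider the four functions
$$\omega(Z),\qquad \rho(Z,Z),\qquad \rho(Z,W),\qquad \rho(W,Z).$$
By $(*)$, they do not all vanish identically over $I$. If $\lambda$ were zero, they would be $\g$-invariant, hence constant on the cap, and they vanish at $p$. So $\lambda\neq0$, and we rescale $W$ to get $\lambda=1$.

Let $F$ be the first of the four functions that is not identically zero over $I$. There it is $Z$-invariant and satisfies $WF=jF$, where $j=2$ for $\rho(Z,Z)$ and $j=1$ otherwise. So $F$ is a nonzero multiple of $e^{jt}$, where $dt=dx/\xi$. Now $F$ is bounded, while $t$ is monotone and diverges at any endpoint of $I$ where $\xi$ vanishes. Hence only the left endpoint is a zero of $\xi$, and $t\to-\infty$ there. As this applies to every component, $\xi>0$ on all of $(0,\varepsilon)$.

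Since $Z$ annihilates $\omega_p$ and $\rho_p$, we have $\omega_p(\partial_y)=\rho_p(\partial_y,\partial_y)=0$. Thus $F=o(x^j)$ along $y=0$, that is,
\begin{equation}\label{small}
e^t=o(x)\quad\text{as }x\to0 .
\end{equation}

Suppose that $\xi'(0)=0$. Then $d(\log x)/dt=\xi/x\to0$, so $1/x=O(e^{\delta|t|})$ for every $\delta>0$. It follows that
$$k(x)=\int_0^xe^t\,(g/x)'\,dx$$
converges and is $O(e^{t/2})$. From $W(y/x)=-y/x+g/x$, one checks that the coframe
$$dt,\qquad e^t\,d(y/x)-k\,dt$$
is $\g$-invariant. So $\nabla dt$ has constant components in this coframe. Evaluate it on $(\partial_x,\partial_x)$ along the line $y=0$, which is a geodesic with affine parameter $x$. After multiplication by $\xi^2$, we obtain
$$-\xi'=c_0+c_1k+c_2k^2$$
with constant $c_i$. Letting $x\to0$ gives $c_0=0$. Then $d(\log\xi)/dt=\xi'=O(e^{t/2})$ is integrable at $t=-\infty$, which contradicts $\xi(0)=0$.

So $\xi'(0)=1/n$ for some $n>0$. Then $t=n\log x+O(1)$, and~\eqref{small} gives $n>1$. Put
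$$\psi(x)=\exp\int_0^x\Big(\frac1{n\xi(u)}-\frac1u\Big)du .$$
In the smooth coordinates $(x\psi,y\psi)$, we still have $Z=x\partial_y$ and~\eqref{W}, now with $\xi=x/n$. Next, replace $y$ by $y+\chi(x)$, where
$$\chi(x)=-n\int_0^1u^{n-2}\big(g(ux)-g(0)\big)\,du .$$
Since $x\chi'+(n-1)\chi=-n(g-g(0))$, this makes $g$ a nonzero constant. As $n\neq1$, an affine change of $y$ finally gives $\g=\g_1(n)$ and $p=(0,1)$.

\subsubsection{Conclusion}
In both cases, Lemma~\ref{poly} shows that $\nabla$ is polynomial on a cap at $p$. This proves (1).

If $p\in\Delta$, the formulas for $Z$ and $W$ and the changes of coordinates are valid on a full neighborhood of $p$. Lemma~\ref{poly} applies on each side of $\{x=0\}$. The two polynomials have the same Taylor series at $p$, so they coincide. Case (3) of the lemma is excluded because $\dim\g=2$. For the same reason, so are the case $(\iota,n)=(1,2)$ and the exceptional parameters of Type $\mathrm{I}(1)$. The germ is thus of Type I or $\mathrm{II}^1$, and Proposition~\ref{oneside} is proved.

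\subsection{Proof of Theorem~\ref{local}}
We claim that $V=S$. If not, work in a chart around a point of $\partial V$ and take the largest disc $\Delta\subset V$ centered at a nearby point of $V$. There is a point $p\in\partial\Delta\setminus V$.

Suppose that some element of $\g$ is transverse to $\partial\Delta$ at $p$. An orbit of its lift joins a frame over $p$ to a frame over $\Delta$, and the functions of $\mathcal F$ are constant along this arc. Then $d(p)=s_0+2$ by Lemma~\ref{nomizu}(1), which is false.

So Proposition~\ref{oneside}(1) applies. There is a polynomial connection that agrees with $\nabla$ on an open subset of $V$ adherent to $p$. The two connections have the same infinite jet at $p$, and the function $d$ of the polynomial one is constant. Again $d(p)=s_0+2$. This contradiction proves the claim.

Proposition~\ref{oneside}(2) now gives the normal form at every point outside $\Omega$. Near a point of $\Omega$, the connection is an invariant connection on a local homogeneous space of a Lie group, so it is analytic in suitable coordinates. Thus $\nabla$ is analytic in some chart around every point. Isomorphisms between analytic connections are analytic, being linear in exponential coordinates. So these charts, and the exponential ones, form an analytic atlas. The remaining assertions were proved in Section~\ref{sec:inv}. \qed

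\section{The global models}\label{sec:models}

\subsection{The connection}
Consider a torsion-free connection of Type I or II. Let $X=E/n$, so that $(X,Y)$ is dual to $(\beta,\eta)$, with $[X,Y]=-Y$ and $d\eta=\beta\wedge\eta$. Put
$$\kappa=\kappa(\iota,n)=1+(1-2\iota)/n>0 .$$
The invariant fields on which $\beta$ equals $1$ are the $X_z=X+zY$. By~\eqref{frame},
$$\nabla_{X_z}X_z=\alpha(z)X_z+P(z)Y,$$
$$\alpha(z)=\tfrac1n+2az+nez^2,\qquad P(z)=-\kappa z+cz^2-nez^3 .$$
The zeros of $P$ are the \emph{markings} of~\cite{DG}. The vector field $P(z)\partial_z$ on the affine line $\{X_z\}$ is intrinsic, and so is its derivative at a marking.

\begin{lemma}\label{twomarks}
Let $(\iota',n')$ be another pair and $\kappa'=\kappa(\iota',n')>0$. The connection has the form~\eqref{frame} for $(\iota',n')$, in the frame $(n'X_1,-Y)$, if and only if
\begin{equation}\label{params}
a=b=\tfrac12\big(\tfrac1{n'}-\tfrac1n-\kappa-\kappa'\big),\qquad c=2\kappa+\kappa',\qquad ne=\kappa+\kappa' .
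\end{equation}
In that case $\alpha(1)=1/n'$, and the only zeros of $P$ where $P'<0$ are $0$ and $1$.
\end{lemma}

\begin{proof}
Let $\delta(z)$ be the component on $Y$ of $\nabla_YX_z$ in the frame $(X_z,Y)$. The stated form means that $P(1)=0$, $\alpha(1)=1/n'$ and $\delta(1)=\iota'/n'$. Differentiating the expression of $\nabla_{X_z}X_z$ in $z$ gives $2\delta-1=\alpha+P'$. So the third condition may be replaced by $P'(1)=-\kappa'$. The solution of these three linear equations is~\eqref{params}. The third zero of $P$ is then $\kappa/(\kappa+\kappa')\in(0,1)$.
\end{proof}

Fix integers $n_1,n_2\geq2$, and let $\iota_i\in\{0,1\}$ have the parity of $n_i$. Let $\nabla^1$ be the connection~\eqref{model} for $(\iota_1,n_1)$, with the parameters~\eqref{params} for $(\iota',n')=(\iota_2,n_2)$. Define $\nabla^2$ by exchanging the indices. In either model, with $A$ as in~\eqref{AB}, put
$$h=\eta(A)=-x^{n-\iota}y,\qquad t=n\log|x|,\qquad N_i=\{y<0,\ h<1\} .$$
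As $n-\iota$ is even, $\sigma(x,y)=(-x,y)$ is an automorphism of $(N_i,\nabla^i)$. The functions $(h,t)$ identify each half $N_i\cap\{\pm x>0\}$ with the strip $(0,1)\times\R$, and
\begin{equation}\label{ht}
\beta=dt,\qquad \eta=h\,dt-dh,\qquad A=\partial_t .
\end{equation}
The map $(h,t)\mapsto(1-h,t)$ exchanges the coframes $(\beta,\eta)$ and $(\beta,\beta-\eta)$, and the latter is dual to $(X_1,-Y)$. Lemma~\ref{twomarks}, applied in both frames, shows that this map is an isomorphism from either half of $N_1$ to either half of $N_2$.

Take copies $N^{(j)}$, $j\in\Z$, of $N_1$ for even $j$ and of $N_2$ for odd $j$. Glue the right half of $N^{(j)}$ to the left half of $N^{(j+1)}$ by this map. The field $A$ is complete on $N_i$, with orbit space $(-1,1)$, parametrized by $x|y|^{1/(n-\iota)}$. These intervals glue into a line. So the resulting surface $M$ is a principal $\R$-bundle over $\R$, hence a plane. Its connection is $\nabla_{n_1,n_2}$. It is locally homogeneous exactly off a sequence of lines, which separate strips and whose residues are alternately $n_1$ and $n_2$.

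\subsection{The isometries}
The maps $\sigma$ extend to reflections of $M$ in these lines. If $n_1=n_2$, the map $(h,t)\mapsto(1-h,t)$ of a strip also extends to a reflection of $M$. Let $\mathcal W$ be the group generated by these reflections. It is infinite dihedral, preserves $t$, and commutes with the flow of $A$.

Consider any automorphism of $M$. It permutes the strips and preserves residues. After composing it with an element of $\mathcal W$, we may assume that it preserves one strip and each of its two boundary lines. It then preserves $\beta$, $\eta$ and $\beta-\eta$, because the last two are the invariant forms with sum $\beta$ that are bounded near one line and the other, respectively. It also preserves $A$. Indeed, $\eta(B)$ is a nonzero multiple of $e^t$, so $A$ is the only Killing field with $\beta(A)=1$ and $\eta(A)$ bounded on the strip. By~\eqref{ht}, the automorphism is a translation in $t$. This proves Theorem~\ref{global}(1).

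The group $\R\times\mathcal W$ acts properly and cocompactly on $M$. Its nontrivial elements with fixed points are the $(0,r_j)$. Compact quotients thus correspond to the discrete cocompact subgroups $\Lambda$ that avoid these elements, up to conjugacy. For such a group, $\Lambda\cap\R=\tau\Z$ with $\tau>0$, and the image of $\Lambda$ in $\mathcal W$ is infinite.

If this image is cyclic, $\Lambda$ is a group of the first kind in Theorem~\ref{global}(3). Conjugation by a reflection changes $\vartheta$ into $-\vartheta$. Otherwise, the image is generated by two reflections $r_j$ and $r_{j+k}$. If $(u,r_i)\in\Lambda$, then $2u\in\tau\Z$ and $u\notin\tau\Z$. So $\Lambda$ is of the second kind. Conjugation acts on the indices of the reflections by the maps $i\mapsto\pm i+2l$. The pairs $\{j,j+k\}$ therefore form one class for odd $k$, and two classes for even $k$. This proves Theorem~\ref{global}(3).

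\section{Quasihomogeneous connections on compact surfaces}\label{sec:compact}

We prove Theorem~\ref{global}(2). The statement concerns the universal cover, so we may assume that $S$ is orientable. By Theorem~\ref{local}, $\nabla$ is analytic, and its Killing fields form a local system of Lie algebras isomorphic to $\mathfrak{aff}(\R)$ or to $\mathfrak{sl}(2,\R)$. Put $\Sigma=S\setminus\Omega$.

\subsection{The case of $\mathfrak{aff}(\R)$}
Here $\Sigma$ is a finite union of disjoint circles. The closed form $\beta$ is globally defined on $\Omega$. Its kernel extends to a line field on $S$ tangent to $\Sigma$, given by $dx=0$ in the normal forms. So the components of $\Omega$ are annuli, arranged cyclically in a torus. Let $C$ be one of them. Let $\ell_1$ and $\ell_2$ be the circles at its two ends, possibly equal in $S$, and let $(\iota_i,n_i)$ be their types.

\emph{The torsion vanishes.} The one-forms invariant under the Killing fields form a local system of rank two on $C$. Near $\ell_i$, those that are bounded are the multiples of the form $\eta$ of the model. The monodromy multiplies $\eta$ by a constant. This constant is positive, because $\beta\wedge\eta$ is an area form. It equals $1$ by~\eqref{scale}, because the parameters are nonzero and are unchanged by continuation. We thus get nonzero invariant forms $\eta_1,\eta_2$ on $C$, where $\eta_i$ tends to $0$ at $\ell_i$ and $d\eta_i=\beta\wedge\eta_i$ has no zeros.

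Write $\eta_2=\lambda_1\eta_1+\lambda_2\beta$, with $\lambda_1\neq0$, and let $\tau$ be the period of $\beta$ on $C$. Stokes' theorem, applied to annuli exhausting $C$, gives
$$0\neq\int_Cd\eta_2=\pm\lambda_2\tau .$$
Hence $\tau\neq0$, and $\eta_1$ and $\eta_2$ are linearly independent. The form $\omega$ is a multiple of both. So it vanishes on $C$, and on $S$ by analyticity.

Rescale the two forms so that $\eta_1+\eta_2=\beta$. Then Lemma~\ref{twomarks} applies, and the parameters at $\ell_1$ are given by~\eqref{params}. In particular $c\neq0$, so $n_1$ is an integer. The same holds for $n_2$.

\emph{A global Killing field.} Let $B$ span the derived algebra. Cartan's formula gives $d(\eta_1(B))=\eta_1(B)\beta$, so continuation around $C$ multiplies $B$ by $e^\tau\neq1$. The monodromy therefore has exactly one fixed point $A$ on the affine line of Killing fields with $\beta(A)=1$. By uniqueness, the fields obtained from adjacent annuli agree, and $A$ is defined on $S$.

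The function $h=\eta_1(A)$ satisfies $dh=h\beta-\eta_1$, so it has no critical point on $C$. It tends to $0$ at $\ell_1$, and $1-h=\eta_2(A)$ tends to $0$ at $\ell_2$. So $h:C\to(0,1)$ is a fibration whose fibers are closed orbits of $A$. With $t$ a primitive of $\beta$, the universal cover of $C$ is the strip $(0,1)\times\R$, and~\eqref{ht} holds for $\eta=\eta_1$.

\emph{Parity.} Near a point of $\ell_1$, take a chart in which $\nabla$ is given by~\eqref{model}, with $C$ on the side $x>0$ and $\eta=\eta_1$. Composing with the flow of $B$ in the model, we may assume that $A$ is given by~\eqref{AB}. Any zero of $A$ on $\ell_1$ would then be attracting along $\ell_1$. A vector field on a circle cannot have only attracting zeros, so $A$ has no zero on $\ell_1$.

Since $n_1$ is an integer, $\beta$, $\eta$, $\alpha$ and $P$ are given by the same formulas on both sides of $\{x=0\}$. Apply the preceding discussion to the annulus on the side $x<0$. Its second marking is a zero of $P$, other than $0$, at which $P'<0$. By Lemma~\ref{twomarks}, it is $z=1$. So its normalized form is again $\eta$, and its other end has residue $1/\alpha(1)=n_2$.

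It follows that $h=-x^{n_1-\iota_1}y$ is positive on both sides. Therefore $y<0$ and $n_1-\iota_1$ is even. In the same way, $n_2-\iota_2$ is even. So $n_1,n_2\geq2$, and the connection in our chart is $\nabla^1$.

\emph{The universal cover.} The universal cover of $S$ is a chain of strips, separated by lifts of the circles of $\Sigma$. Each of these lines is a single orbit of $A$. Extend the chart above along a lift of $\ell_1$ by the flow of $A$, and to the two adjacent strips by the functions $(h,t)$. This identifies the union of the line and the two strips with $N_1$. Doing so for every line, we obtain copies of $N_1$ and $N_2$ in alternation. The transition maps are $(h,t)\mapsto(1-h,t+\mathrm{const})$, and we remove the constants one after another using the flow of $A$. Hence the universal cover is $(M,\nabla_{n_1,n_2})$. The pair $\{n_1,n_2\}$ is unique, being the set of residues of $\beta$.

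\subsection{The case of $\mathfrak{sl}(2,\R)$}
Here $\Sigma$ is finite and consists of points of Type III, so $\Omega$ is connected. In Type III, a nonzero multiple of $\theta$ is determined by the connection, up to sign:
\begin{itemize}
\item if $a\neq b$, it is $\omega=(a-b)\theta$;
\item if $a=b\neq0$, it is the form $\nu=3a\theta$ obtained by differentiating the skew part of $\rho$;
\item if $a=b=0$, it is a square root of $\pm\rho=4|e|\theta^2$.
\end{itemize}
By local homogeneity of $\Omega$, the same one of these constructions applies on all of $S$. It gives a one-form, defined up to sign, whose differential has no zeros. On a finite cover of $S$ we get an exact area form, which is impossible. This completes the proof of Theorem~\ref{global}. \qed

\section{Dense orbits and higher dimensions}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{dense}]
(1) By Gromov's theorem, $\Omega$ is dense. If $\Omega\neq S$, then $S$ is a quotient of some $(M,\nabla_{n_1,n_2})$. The function $h(1-h)$ on $M$ is continuous, nonconstant, and invariant under $\R\times\mathcal W$. It descends to $S$, where it is invariant under all automorphisms. So no orbit is dense.

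(2) On $\R^m$, with coordinates $(x,y,z,w)$, $w\in\R^{m-3}$, let
$$\nabla=\nabla^0+x\,(dx\otimes\theta+\theta\otimes dx)\otimes\partial_z,\qquad \theta=x\,dy-y\,dx .$$
This connection is torsion-free. Up to skew-symmetry, the only nonzero component of its curvature is
$$R(\partial_x,\partial_y)\partial_x=4x\,\partial_z .$$
It is invariant under $\Phi(x,y,z,w)=(2x,2y,16z,2w)$. So it descends to
$$(\R^m\setminus\{0\})/\langle\Phi\rangle\cong S^1\times S^{m-1}.$$
The curvature vanishes exactly on $\{x=0\}$, so the quotient is not locally homogeneous. The linear maps
$$(x,y,z,w)\mapsto(\lambda_1x,\ \lambda_2y+\lambda_3x,\ \lambda_1^3\lambda_2z,\ w+xv),\qquad \lambda_1\lambda_2\neq0,\quad v\in\R^{m-3},$$
preserve $\nabla$ and commute with $\Phi$. They act transitively on the dense open set $\{xz\neq0\}$.
\end{proof}

Dividing a polynomial structure by a resonant contraction is a known device. It occurs for holomorphic connections on Hopf manifolds~\cite[\S14]{Mc}, and in Frances' counterexamples to the pseudo-Riemannian Lichnerowicz conjecture~\cite{Fr2}. What is needed here is a tensor that degenerates somewhere, while its symmetries commuting with the contraction have a dense orbit.

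\begin{remark}
The conjecture also fails for first-order $G$-structures of finite type. On $\R^4\times\R^4$, consider the metric of signature $(4,4)$
$$2\sum_{i=1}^4 dx_i\,dp_i+x_1(x_1dx_2-x_2dx_1)(x_1dx_3-x_3dx_1).$$
It is Ricci-flat, with curvature linear in $x$ and $R_{1213}=\pm3x_1$. So its Weyl tensor vanishes on $\{x=0\}$, but not identically. Its field of null cones descends to the quotient $S^1\times S^7$ of $\R^8\setminus\{0\}$ by $(x,p)\mapsto(2x,16p)$, and is not locally homogeneous there.

Let $L$ be any invertible linear map with $(Lx)_1=\lambda_1x_1$ and $(Lx)_j=\lambda_jx_j+\gamma_jx_1$ for $j=2,3$. Put $\chi=\lambda_1^3\lambda_2\lambda_3$. The map $(x,p)\mapsto(Lx,\chi\,{}^tL^{-1}p)$ multiplies the metric by $\chi$, so it preserves the null cones. These maps are transitive on $\{x_1p_4\sum x_ip_i\neq0\}$, as one sees by first moving $x$ to $(1,0,0,0)$.
\end{remark}

\begin{remark}
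In Theorems~\ref{local} and~\ref{global}, the class $C^\infty$ cannot be replaced by $C^r$ for any finite $r\geq1$. Take a real number $n>r$ with $2n\notin\Z$, and put $\iota=0$, $\eta=|x|^ndy$ and $Y=|x|^{-n}\partial_y$ in~\eqref{model}. The construction of Section~\ref{sec:models} applies with $n_1=n_2=n$. It gives quasihomogeneous $C^r$ connections on the torus with residue $n$, which are not in our list.
\end{remark}

\begin{remark}
Automatic analyticity fails in dimension three. On $\{y>0\}\subset\R^3$, let $f=e^{-y/x}$ for $x>0$ and $f=0$ for $x\leq0$. The smooth connection $\nabla^0+f\,dz\otimes dz\otimes\partial_z$ is flat on $\{x<0\}$. On $\{x>0\}$ it is not flat, and it has the pointwise independent Killing fields $\partial_z$, $x\partial_x+y\partial_y$ and $x\partial_y+z\partial_z$. It is thus quasihomogeneous, and analytic in no atlas.
\end{remark}

\end{document}
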